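# Arbitrarily many oscillating pulses in the scattering of semi-compact kinks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study fast antikink-kink collisions in the models $V=\frac12n^2\phi^2(1-|\phi|^{2/n})^2$, whose kinks become semi-compact as $n$ grows. Simulations of these models have shown two or three oscillating pulses. We prove that, for every sufficiently large $n$, collisions with any number of pulses lie exponentially close to the pure collision. A change of the initial data of size $\exp(-cN^\nu)$, with $\nu=(2n-2)/(2n-1)$, produces at least $N$ pulses, whose energy density exceeds four times that of the troughs between them. The exponent is sharp on the time scale on which these pulses form. The proof concerns the full field equation and uses no simulation.

## I. Introduction

Kinks are the simplest topological structures of field theory, and their collisions serve as models for those of domain walls and vacuum bubbles. In nonintegrable theories the outcome depends delicately on the velocity. The pair may escape, annihilate, or bounce several times, as in the resonance windows of the $\phi^4$ and $\phi^6$ models [1,2].

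A collision can also leave several oscillating pulses. Two were found in the double sine-Gordon model [3], and four, together with a bion, in a parametrized $\phi^4$ model [4]. Bazeia, Gomes and Simas [5] simulated a family of kinks that become semi-compact as an integer $n$ increases. They found windows with two or three pulses, and argued that semi-compactness favors their production. These results are numerical. They do not say how many pulses can appear, nor do they give a law for the dependence on $n$.

Fast collisions are more accessible to analysis. The walls first pass through each other freely [6]. The field between them then follows the boost-invariant trapping equation of Jinno, Konstandin and Takimoto [7], whose late-time behavior is also treated in Ref. [8]. This field behaves like a homogeneous condensate in an expanding space. Such condensates are known to fragment into oscillons, from simulations and from linear or asymptotic analyses [9,10]. In particular, Amin [9] estimated the number of oscillons from the first wavelength to become nonlinear. The amplification of transverse fluctuations in wall collisions was studied in Ref. [11].

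In this work we turn the fragmentation picture into a theorem for the collisions of Ref. [5]. To our knowledge, it is the first proof that kink scattering can produce any number of pulses. We adapt the passage from linear to nonlinear instability of Guo and Strauss [12], and we use a nonrelativistic limit of the kind studied in Ref. [13]. The pulse profile is a nonintegrable analogue of the Akhmediev breather [14]. Section II presents the model and the theorem, Section III contains the proof, and Section IV concludes.

## II. The Model

The field equation is

$$\phi_{tt}-\phi_{xx}+V'(\phi)=0,\qquad V=\tfrac12n^2\phi^2(1-|\phi|^\alpha)^2,\qquad \alpha=2/n. \tag{1}$$

We take $n>2$. Then $V''$ is locally Hölder continuous with exponent $\alpha$, and

$$V'=n^2\phi-2n(n+1)|\phi|^\alpha\phi+n(n+2)|\phi|^{2\alpha}\phi .$$

The vacuum $0$ has mass $n$ and the vacua $\pm1$ have mass $2$. The barriers are at $\pm b_n$, with $b_n=(n/(n+2))^{n/2}$. The kink is $K(x)=(1+\frac2ne^{-2x})^{-n/2}$. As $n\to\infty$, the potential tends to $2\phi^2\ln^2|\phi|$ and the kink to the semi-compact profile $\exp(-e^{-2x})$.

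Fix $x_0>0$ and let $\gamma=(1-v^2)^{-1/2}$. The antikink-kink collision $\phi_v$ is the solution whose data at $t=-x_0$ are those of

$$K(\gamma(x+vt))+K(\gamma(-x+vt)). \tag{2}$$

Inside the future light cone we set $t=\tau\cosh y$ and $x=\tau\sinh y$. The energy density measured at fixed $y$ is

$$\mathcal E=\tfrac12\phi_\tau^2+\tfrac12\tau^{-2}\phi_y^2+V(\phi).$$

Free passage leaves the value $2$ between the walls, so the trapping equation reads

$$f''+f'/\tau+V'(f)=0,\qquad f(0)=2,\quad f'(0)=0. \tag{3}$$

Constants below may depend on $n$ and $x_0$. The symbol $\asymp$ means equality up to such constant factors.

**Theorem.** There is $n_0$ such that the following holds for each $n\ge n_0$, with $\nu=(2n-2)/(2n-1)$ and some $c,C>0$. For every large $N$ there are $T\asymp N^{2n/(2n-1)}$ and $v_N<1$ with these properties for all $v_N<v<1$.

**(a)** An even, compactly supported perturbation of the data (2), with $H^1\times L^2$ norm at most $\exp(-cN^\nu)$, produces at least $N$ pulses in $|y|\le1$. Precisely, there is an interval $I\subset[T,2T]$ of length at least $cT^{1/n}$ on which

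$$\mathcal E(\tau,y_l)>4\,\mathcal E\Big(\tau,\;y_l\pm\frac1{N+1}\Big),\qquad y_l=\frac{2l}{N+1},\quad l\in\mathbb Z,\quad |l|\le \frac N2 .$$

The pulses oscillate about $\phi=0$ with amplitude $\asymp T^{-1/2}$ and frequency $n+o(1)$. Each has energy $\asymp1/N$.

**(b)** For every perturbation of norm at most $\exp(-CN^\nu)$, one has $\tau^{1/2}|\phi-f|\le1/N$ for $1\le\tau\le2T$ and $|y|\le1$. So smaller perturbations leave the field essentially unmodulated during this time.

## III. Analytical Results

### A. The field left by the collision

**Lemma 1.** For all large $n$, the solution of Eq. (3) tends to $0$.

*Proof.* We first treat $V=2f^2\ln^2|f|$. Its barrier is at $b=1/e$ and has height $V_b=2b^2$.

*From $f=2$ to $f=1$.* Put $\zeta=2-f$ and write $V'(f)=V'(2)(1-\zeta)\kappa(\zeta)$, where $V'(2)=9.3888\ldots$ The function $\kappa$ is concave, because $V'(2)\kappa=\int_0^1V''(1+\lambda(1-\zeta))\,d\lambda$ and $V''''<0$ on $[1,2]$. Its chord and its tangent at $\zeta=0$ give

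$$1-0.574\zeta\le\kappa\le1-0.516\zeta .$$

Define $Z$ and $P$ by $\tau^2=4\zeta Z/V'(2)$ and $-\tau f'=2\zeta P$. Equation (3) becomes

$$P^2=\frac2{\zeta^2}\int_0^\zeta\zeta'(1-\zeta')\kappa Z\,d\zeta',\qquad \ln Z=\int_0^\zeta\Big(\frac1P-1\Big)\frac{d\zeta'}{\zeta'} .$$

By the second formula, $P\ge1-c\zeta$ implies $Z\le(1-c\zeta)^{-1}$, and $P^2\le1-c\zeta$ implies $Z\ge4(1+\sqrt{1-c\zeta})^{-2}$. Also $Z\ge1$, since $V'(f)\le V'(2)$. Starting from this bound, the two formulas give successively, on $0\le\zeta\le1$:

| Bound on $\kappa Z$ | Bound on $P$ | Bound on $Z$ |
|---|---|---|
| $\ge1-0.574\zeta$ | $P\ge1-0.525\zeta$ | $Z\le(1-0.525\zeta)^{-1}$ |
| $\le1+0.019\zeta$ | $P^2\le1-0.654\zeta$ | $Z\ge1+0.327\zeta+0.133\zeta^2+0.061\zeta^3$ |
| $\ge1-0.247\zeta-0.106\zeta^2$ | $P\ge1-0.47\zeta$ | $Z\le(1-0.47\zeta)^{-1}$ |
| $\le1-0.046\zeta$ | $P^2\le1-0.674\zeta$ | $Z(1)\ge1.62$ |

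Set $q=|f'|$, $U=V_b-V$ and $D=\tau(q^2/2-U)$. At the time $\tau_1$ when $f=1$, we have $D=2P^2/\tau_1-\tau_1V_b$. The last two rows therefore give

$$0.83\le\tau_1\le0.897,\qquad 0.383\le D(\tau_1)\le0.561. \tag{4}$$

*Crossing the first barrier.* While $f$ decreases, Eq. (3) gives

$$\frac{dD}{df}=\frac q2+\frac Uq=\frac{2U+D/\tau}{\sqrt{2U+2D/\tau}}\ge\sqrt{2U}. \tag{5}$$

For $f>0$ we have $2U-4(f-b)^2=4f[2b-f(1+\ln^2f)]$. The bracket is decreasing and vanishes at $b$. Hence $\sqrt{2U}\ge2(b-f)$ on $[0,b]$, and $\sqrt{2U}\le m(f):=2\min(f-0.36,\,b)$ on $[b,1]$.

Let $B(f)=1.13\int_{0.36}^fm$. Then $B(1)<0.3792<D(\tau_1)$, and $\lambda:=B/(\tau m^2)\le0.844$. At a point where $D=B$, Eq. (5) would give

$$\frac{dD}{df}\le m\,\frac{1+\lambda}{\sqrt{1+2\lambda}}\le1.125\,m<B'.$$

This excludes a first contact as $f$ decreases. So $D>B\ge B(b)>0$. In particular $q^2\ge2B(b)/\tau$, and $f$ crosses $b$ at a finite time $\tau_b$ with speed $q_b>0$.

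*Stopping before the second barrier.* Suppose that $D(\tau_b)\ge2b^2$. The speed decreases on $[\tau_1,\tau_b]$, so $\tau_b\le0.9+0.633/q_b$. Together with $\tau_bq_b^2\ge4b^2$, this gives $q\ge q_b>0.49$.

The minimum of $q/2+U/q$ over $q\ge0.49$ is concave in $U$. Its values at $U=0$ and $U=V_b$ show that it is at least $0.245+1.81U$. Moreover,

$$\int_b^1U\,df=2b^2(1-b)-\tfrac4{27}+\tfrac{34}{27}b^3>0.0856 .$$

Equations (4) and (5) now give $D(\tau_b)\le0.561-0.309<2b^2$, a contradiction. We conclude that

$$0<D(\tau_b)<2b^2\le\int_{-b}^b\sqrt{2U}\,df. \tag{6}$$

*Finite $n$.* The potentials converge in $C^2$ on $[b/2,3]$ and uniformly on $[-1,1]$. So for large $n$ the solution crosses $b_n$, and $0<D<\int_{-b_n}^{b_n}\sqrt{2U}\,df$ at the crossing. By Eq. (5), $D$ becomes negative before $f$ reaches $-b_n$. The energy $f'^2/2+V$ is then below the barrier, and it decreases at the rate $f'^2/\tau$. If its limit were positive, the motion would approach a periodic orbit and $\int f'^2d\tau/\tau$ would diverge. Hence $f\to0$. ∎

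Let $\phi_*$ equal $0$ in the past light cone, $1$ for $|x|>|t|$, and $f(\tau)$ in the future cone.

**Lemma 2.** As $v\to1$, $\phi_v$ stays locally bounded and tends to $\phi_*$ almost everywhere in $t\ge-x_0$. The convergence is $C^1$ on compact subsets of the open future cone.

*Proof.* We have $\phi_v=\phi_v^0-\frac12\iint V'(\phi_v)$, where the integral is over the backward characteristic triangle and

$$\phi_v^0=\sum_\pm\Big[\tfrac{1+v}2K\big(\gamma(\pm x+t+(1-v)x_0)\big)+\tfrac{1-v}2K\big(\gamma(\pm x-t-(1+v)x_0)\big)\Big].$$

This free wave takes values in $[0,2]$. It tends to $\phi_*^0=\mathbf 1_{t+x>0}+\mathbf 1_{t-x>0}$, locally in $C^1$ away from the lines $t=\pm x$. By Eq. (3), $\phi_*$ solves the same integral equation with free part $\phi_*^0$.

Modify $V'$ outside $[-10,10]$ to make it globally Lipschitz. Then $w=(\phi_v-\phi_v^0)-(\phi_*-\phi_*^0)$ obeys $|w|\le C\iint(|w|+|\phi_v^0-\phi_*^0|)$. Gronwall's inequality gives $w\to0$ locally uniformly. Since $|f|\le2$, the modification is never felt.

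Finally, $w_t\pm w_x$ are integrals of $V'(\phi_*)-V'(\phi_v)$ along backward null rays. Rays starting inside the cone meet $t=\pm x$ transversally, so these integrals also tend to zero. ∎

We also need the late-time form of $f$. Put $F=\tau^{1/2}f$ and $J=\frac12F'^2+F^2/(8\tau^2)+\tau V(f)$. For large $\tau$ we have $J\asymp F^2+F'^2$ and

$$J'=-\frac{F^2}{4\tau^3}+V(f)-\tfrac12fV'(f)=O\big(\tau^{-3}+|f|^\alpha/\tau\big)J .$$

Since $f\to0$, this first gives $J=O(\tau^{1/2})$, and so $f=O(\tau^{-1/4})$. The coefficient is then integrable, and $J$ has a positive limit $n^2A^2/2$. With $\epsilon=\tau^{-1/n}$ and $\mu=2n(n+1)A^\alpha$, polar coordinates give

$$nF+iF'=(nA+o(1))e^{-i\theta},\qquad \theta'=n-\frac{\epsilon\mu}n|\cos\theta|^{\alpha+2}+o(\epsilon). \tag{7}$$

### B. Linear amplification

Consider solutions that are even and $2\pi$-periodic in $z=ky$, with $k$ large. Write $\psi=\tau^{1/2}\phi=F+\eta$ and $\Omega^2=n^2-k^2\tau^{-2}\partial_z^2$. Then

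$$\eta_{\tau\tau}+\Omega^2\eta-\epsilon h\eta=\mathcal N,\qquad \epsilon h=n^2-V''(f)-\frac1{4\tau^2}, \tag{8}$$

where $\mathcal N$ is the Taylor remainder of the nonlinearity. By Eq. (7), $h=(1+\alpha)\mu|\cos\theta|^\alpha+o(1)$. We use the norm

$$\|\eta\|=\|\Omega\eta+i\eta_\tau\|_{H^1}$$

on the circle. The Hölder continuity of $V''$, applied to $\mathcal N$ and to $\mathcal N_z$, gives

$$\|\mathcal N\|_{H^1}\le C\epsilon\|\eta\|^{1+\alpha}\qquad\text{for }\|\eta\|\le1. \tag{9}$$

Let brackets denote the mean over $\theta$, and set $h_l=(1+\alpha)\mu\langle|\cos\theta|^\alpha\cos2l\theta\rangle$. Integration by parts gives $h_{l+1}/h_l=(\alpha-2l)/(\alpha+2l+2)$. Thus $|h_l|\le h_1$ for $l\ge1$, the Fourier series converges absolutely, and

$$\mu\langle|\cos\theta|^{\alpha+2}\rangle=\frac{h_0-h_1}2=\frac{h_1}\alpha. \tag{10}$$

Define $T$ by $k^2=h_1T^{2-1/n}$, and introduce

$$s=\frac{h_1}{2n}\int_1^\tau\epsilon\,d\tau',\qquad \Lambda=s(T)\asymp T^{1-1/n}\asymp k^\nu,\qquad \rho=\frac12\Big(\frac T\tau\Big)^{2-1/n}.$$

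On the mode $\cos jz$, the operator $\Omega^2$ equals $\Omega_j^2=n^2+2h_1\epsilon\rho_j$, where $\rho_j=j^2\rho$.

Let $\sigma(\rho)=2\sqrt{\rho(1-\rho)}$ for $\rho\le1$, and $\sigma=0$ otherwise. This will be the growth rate in the slow time $s$. Its maximum, $1$, is attained at $\rho=1/2$. The growth still to come at time $s$ is

$$\Delta(s)=\int_s^\Lambda\sigma(\rho)\,ds'\ge c(\Lambda-s).$$

The inequality holds because $\sigma$ is bounded below on a fixed final fraction of $[0,\Lambda]$.

**Lemma 3.** Let $\mathcal U(s,s')$ be the propagator of Eq. (8) with $\mathcal N=0$. For each $\delta>0$, all large $k$ and $0\le s'\le s\le\Lambda$,

$$\|\mathcal U(s,s')\|\le C_\delta\, e^{(1+\delta)\Delta(s')-\Delta(s)}. \tag{11}$$

There is also a linear solution $\eta_0=\chi(\tau)\cos z$ with $\|\eta_0(s)\|\le C_\delta e^{-(1-\delta)\Delta(s)}$ and

$$\Omega\eta_0+i\partial_\tau\eta_0=nAe^{-i\theta}(1+i+o(1))\cos z\qquad\text{at }s=\Lambda .$$

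*Proof.* For a mode $\chi\cos jz$, write $\Omega_j\chi+i\chi'=re^{-i\Theta}$. Uniformly in $j$ and $k$,

$$(\ln r)'=-\frac{\epsilon h}{2\Omega_j}\sin2\Theta+O(1/\tau),\qquad \Theta'=\Omega_j-\frac{\epsilon h}{\Omega_j}\cos^2\Theta+O(1/\tau). \tag{12}$$

In particular $|d\ln r/ds|\le C$. Note also that $1/\tau=o(\epsilon)$.

*Growth on one block.* Take any sequence of modes and of $s$-intervals of fixed length $S\ge1$, starting at times $\tau\to\infty$. On such a block, $\epsilon$, $\rho_j$ and $\Omega_j$ are constant up to factors $1+o(1)$. After passing to a subsequence there are two cases.

Suppose first that $\rho_j\to\rho_*<\infty$. Then $\theta$ is fast, while $\ln r$ and $\xi=2(\Theta-\theta)$ are slow. Averaging Eqs. (7) and (12) over $\theta$, and using Eq. (10), we get convergence to

$$(\ln r)_s=-\sin\xi,\qquad \xi_s=2(2\rho_*-1-\cos\xi). \tag{13}$$

For $X+iY=re^{-i\xi/2}$ this is the linear system $X_s=2\rho_*Y$, $Y_s=2(1-\rho_*)X$. Its propagator over the block, and the inverse, have norm at most $(1+4S)e^{\sigma(\rho_*)S}$.

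Suppose next that $\rho_j\to\infty$, so that $\Omega_j-n\gg\epsilon$. If $\Omega_j\to\infty$, Eq. (12) shows that $\ln r$ changes by $o(1)$. Otherwise, write

$$h\sin2\Theta=\sum_{l\in\mathbb Z}h_{|l|}\sin(2\Theta-2l\theta)+o(1).$$

The phase of the $l$th term has derivative $2(\Omega_j-ln)+O(\epsilon)$. After integration by parts, that term contributes $o(1)$ unless $l\ge2$ and $\Omega_j\to ln$. In the latter case it contributes at most $|h_l|S/(lh_1)+o(1)\le S/l+o(1)$.

*Summing the blocks.* Given a small $\delta'$, choose $S$ with $\ln(1+4S)\le\delta'S$. Call a block resonant if it starts with $|\Omega_j-ln|<\delta'^2$ for some $2\le l\le1/\delta'$. By the two cases, after a time independent of $j$ and $k$, the change of $\ln r$ is at most $S$ in modulus on a resonant block. It is at most $(\sigma(\rho_j)+2\delta')S$ on any other block.

For $\Omega_j\ge3n/2$ we have $d\ln\Omega_j/d\ln\tau\le-5/9$. So for each mode the resonant blocks occupy a slow time $O(\delta'\Lambda)$. Also, $\sigma(\rho_j)=0$ for $j\ne1$ and $s\le\Lambda$. Since $\delta'$ is arbitrary, we obtain

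$$\|\mathcal U(s,s')\|\le C_{\delta'}e^{(1+2\delta')(s-s')},\qquad \|\mathcal U(s,s')^{\pm1}\|\le e^{\Delta(s')-\Delta(s)+o(\Lambda)}. \tag{14}$$

If $s'$ lies in a small enough final fraction of $[0,\Lambda]$, then $\sigma$ is close to $1$ on $[s',\Lambda]$, and the first bound gives Eq. (11). Otherwise $o(\Lambda)\le\delta\Delta(s')$, and the second bound gives it.

*The growing solution.* For $1/2\le\rho_*\le1-\delta'$, Eq. (13) has a rest point with $\cos\xi=2\rho_*-1$ and $\sin\xi=-\sigma$. It attracts at the rate $2\sigma$, which is bounded below.

Start the mode $j=1$ at this point, at the time $s_1$ when $\rho=1-\delta'$. On each later unit block, the averaging error and the change of $\rho$ are $o(1)$. Hence $\xi$ stays within $o(1)$ of the rest point up to $\Lambda$, where it equals $-\pi/2+o(1)$. Moreover, $\ln r$ increases by $\sigma+o(1)$ on each unit block.

After normalization, this proves the claims for $s\ge s_1$. For $s<s_1$, use the inverse bound in Eq. (14). The loss in the exponent is at most $2(\Delta(0)-\Delta(s_1))+o(\Lambda)=O(\delta'\Lambda)$. This is below $\delta\Delta(s)$ when $\delta'$ is small. ∎

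### C. The pulse profile

The nonlinear stage will be governed by

$$iu_s+u_{zz}+n(|u|^{2/n}-1)u=0. \tag{15}$$

For $n=\infty$ the last term is $u\ln|u|^2$.

**Lemma 4.** For large $n$, Eq. (15) has an even, periodic, nowhere vanishing solution $u_n$ on $s\le\ln0.41$, with

$$u_n=1+(1+i)e^s\cos z+O(e^{2s}),\qquad |u_n(s,0)|^2>4.1\,|u_n(s,\pi)|^2\quad\text{near }s=\ln0.4 .$$

A solution within $H^1$ distance $\beta$ of $u_n$ at $s=\ln a$ stays within $C\beta/a$ up to $s=\ln0.41$, provided $\beta/a$ is small.

*Proof.* The linearization at $u=1$ is the $(X,Y)$ system above, with $\rho_*=j^2/2$. It does not depend on $n$, and its propagator on $H^1$ is bounded by $Ce^s$. Near $u=1$ the remainder is smooth and quadratic, and it is continuous in $1/n\in[0,1/2]$.

Duhamel's formula from $-\infty$ is therefore a contraction for remainders $O(e^{2s})$, when $s$ is sufficiently negative. It gives a unique $u_n$, continuous in $1/n$. This continuity extends over any finite interval on which $u_\infty$ does not vanish. Gronwall's inequality gives the last claim, because $\|u_n-1\|_{H^1}$ is integrable in $s$.

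It remains to treat $n=\infty$. Setting $u=e^g$, we get $ig_s+g_{zz}+g_z^2+2\operatorname{Re}g=0$. Expand $g=\sum_{m\ge1}p^mg_m(z)$, with $p=e^s$ and $g_m=\sum_jg_{mj}\cos jz$. Only $0\le j\le m$ with $j\equiv m \pmod 2$ occur, and

$$(im+1-j^2)g_{mj}+\bar g_{mj}=-\Big[\sum_{m'=1}^{m-1}g_{m'}'\,g_{m-m'}'\Big]_j .$$

The first terms are

$$g_1=(1+i)\cos z,\qquad g_2=\frac{1-i}6\cos2z+\text{const},\qquad g_3=\frac{1+3i}{12}\cos z-\frac{3+i}{36}\cos3z .$$

The real-linear map on the left has an inverse of norm $(|im+1-j^2|-1)^{-1}$. This is at most $1/(2j)$ for $m\ge3$ and $j\ge1$, and at most $1$ for $j=0$. Hence $\sum_jj|g_{mj}|\le M_m$, where

$$M_1=\sqrt2,\quad M_2=\frac{\sqrt2}3,\quad M_3=\frac{\sqrt{10}}6,\qquad M_m=\frac12\sum_{m'=1}^{m-1}M_{m'}M_{m-m'}\quad(m\ge4).$$

The generating function is

$$\sum_m M_mp^m=1-\sqrt{1-2Q(p)},\qquad Q=\sqrt2\,p-\Big(1-\frac{\sqrt2}3\Big)p^2-\Big(\frac23-\frac{\sqrt{10}}6\Big)p^3 .$$

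Its coefficients are positive, and $Q<1/2$ on $[0,0.41]$. By Pringsheim's theorem its radius of convergence exceeds $0.41$. So the series for $g$ converges there, and $u_\infty=e^g$ does not vanish.

We have $Q(0.4)=0.47217\ldots$ and $Q(-0.4)=-0.64132\ldots$ Thus at $p=0.4$ the odd part of the generating function is less than $0.638$. Its first two terms add up to more than $0.599$. Since $\operatorname{Re}g_3(0)=0$, we find at $p=0.4$

$$\ln\frac{|u_\infty(s,0)|^2}{|u_\infty(s,\pi)|^2}=4\sum_{m\text{ odd}}p^m\operatorname{Re}g_m(0)\ge4(0.4-0.039)>\ln4.2 .$$

Continuity in $1/n$ finishes the proof. ∎

### D. Nonlinear evolution

Solve the full Eq. (8) with the data of $a\eta_0$ at $\tau=1$. The number $a>0$ will be small but independent of $k$. These data satisfy

$$\|\eta(1)\|\le e^{-c\Lambda}. \tag{16}$$

Choose $\delta$ with $(1+\alpha)(1-\delta)-(1+\delta)\ge\alpha/2$. As long as $\|\eta\|\le2C_\delta ae^{-(1-\delta)\Delta}$, Duhamel's formula with Eqs. (9) and (11) gives

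$$\|\eta-a\eta_0\|\le Ca^{1+\alpha}e^{-\Delta(s)}\int_0^\Lambda e^{-\alpha\Delta(s')/2}ds'\le Ca^{1+\alpha}e^{-\Delta(s)} .$$

For small $a$ this improves the assumed bound, so it holds up to $s=\Lambda$. Define $u=e^{i\theta}(\Omega\psi+i\psi_\tau)/(nA)$. We have shown that, in $H^1$,

$$u(\Lambda)=1+a(1+i)\cos z+O(a^{1+\alpha})+o(1)\qquad(k\to\infty). \tag{17}$$

We now follow $u$ for the further slow time $\ln(0.41/a)$. Put $G=n\Omega^{-1}\operatorname{Re}(e^{-i\theta}u)$, so that $\psi=AG$. Equations (1), (7) and (10) give

$$iu_s=\frac{2n(\Omega-n)}{h_1\epsilon}\,u+\frac n{\langle|\cos\theta|^{\alpha+2}\rangle}\Big(|\cos\theta|^{\alpha+2}u-e^{i\theta}|G|^\alpha G\Big)+o(1). \tag{18}$$

The error is small in $H^1$ while $u$ is bounded in $H^1$. The first operator on the right has a real symbol between $0$ and $Cj^2$, which tends to $j^2$.

Stop the evolution if $\sup|G|$ reaches $\sup|u_n|+1$. Until then, Gronwall's inequality bounds $u$ in $H^1$, and Eq. (18) bounds $u_s$ in $H^{-1}$. So every sequence $k\to\infty$ has a subsequence along which $u$ converges uniformly in $(s-\Lambda,z)$. Also $G-\operatorname{Re}(e^{-i\theta}u)\to0$ uniformly, since $n\Omega^{-1}\to1$ on each mode and $u$ is bounded in $H^1$.

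For a fixed complex number $u$,

$$\big\langle e^{i\theta}\,|\operatorname{Re}(e^{-i\theta}u)|^\alpha\operatorname{Re}(e^{-i\theta}u)\big\rangle=\langle|\cos\theta|^{\alpha+2}\rangle\,|u|^\alpha u .$$

Averaging the weak form of Eq. (18) therefore shows that the limit solves Eq. (15). Solutions of that equation which are bounded in $H^1$ are unique, by an $L^2$ estimate. Equation (17) and Lemma 4 then place the limit within $Ca^\alpha$ of $u_n(s-\Lambda+\ln a)$. For small $a$, the stopping time is not reached.

Both $(\Omega-n)\psi$ and $(k/\tau)\psi_z$ tend to zero uniformly, by the same argument as for $G$. Hence

$$\phi=A\tau^{-1/2}\big[\operatorname{Re}(e^{-i\theta}u)+o(1)\big],\qquad \tau\mathcal E=\tfrac12n^2A^2|u|^2+o(1). \tag{19}$$

Fix $a$ small and take $k$ large. By Lemma 4, $\mathcal E$ at $z=0$ exceeds four times its value at $z=\pi$ on a slow-time interval of fixed length. In proper time this is an interval $I\subset[T,2T]$ of length $\asymp T^{1/n}$.

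With $k=\pi(N+1)$, this periodic solution, which we call $\Phi$, has all the properties listed in part (a). Note that $\Lambda\asymp N^\nu$ and $T\asymp N^{2n/(2n-1)}$.

### E. Return to the collision data

Put $y_0=2+\ln2T$. The segment $\tau=1$, $|y|\le y_0$ determines the solution in the region

$$\mathcal R=\{1\le\tau\le2T,\ |y|\le y_0-\ln\tau\}.$$

Let $\Sigma$ be the spacelike curve $t=\min(\sqrt{1+x^2},\,\cosh(y_0+1))$.

*An energy estimate below $\Sigma$.* Let $\phi_v+w$ be another solution, with $w$ supported in $|x|\le CT$ between $t=-x_0$ and $\Sigma$. Let $e(t)$ be the integral of $(w_t^2+w_x^2+4w^2)/2$ over the part of a time slice below $\Sigma$. This part is a line or two half-lines, so $\sup w^2\le Ce(t)$. For $|w|\le1$,

$$|w_{tt}-w_{xx}+4w|\le|V''(\phi_v)-4|\,|w|+C|w|^{1+\alpha}.$$

Let $\Gamma(t)$ be the $L^2$ norm of $V''(\phi_v)-4$ on the part of this slice with $|x|\le CT$. The limit $\phi_*$ equals $1$ there, except on a set of length at most $C/(1+|t|)$. Since $V''(1)=4$, Lemma 2 and dominated convergence give $\int\Gamma\,dt\le C\sqrt T$ for $v$ close enough to $1$.

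The source in the energy identity is at most $C(\Gamma+\sup|w|^\alpha)e(t)$. Apply Gronwall's inequality in either time direction. As long as $\sup|w|^\alpha\le1/T$, it shows that $e(-x_0)$ and the energy flux through $\Sigma$ bound each other within a factor $e^{C\sqrt T}$. The proviso follows by continuity if either quantity is at most $e^{-c\Lambda}$, because

$$\sqrt T=o(\Lambda)\qquad\text{for }n>2 .$$

*Proof of (a).* On $\Sigma$, add to the Cauchy data of $\phi_v$ those of $\Phi-f$, multiplied by a smooth even cutoff. The cutoff equals $1$ for $|y|\le y_0$ and vanishes for $|y|\ge y_0+1/2$. Solve Eq. (1) from $\Sigma$ in both time directions.

By Eq. (16), the flux of the added data is at most $T^Ce^{-2c\Lambda}$. The energy estimate shows that at $t=-x_0$ the perturbation has norm at most $e^{-c'\Lambda}$. It is even and compactly supported.

By Lemma 2, the data on $\tau=1$, $|y|\le y_0$ tend in $C^1$ to those of $\Phi$ as $v\to1$. By continuous dependence, the solution tends to $\Phi$ in $C^1$ on $\mathcal R$, which contains $I\times[-1,1]$. The strict inequalities for $\mathcal E$, and the description (19), therefore persist for $v$ close to $1$. ∎

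*Proof of (b).* By finite propagation speed, we may cut off the perturbation outside $|x|\le CT$. Let its norm be at most $e^{-C_1\Lambda}$. Put $\eta=\tau^{1/2}(\phi-\phi_v)$ and

$$E(\tau)=\int_{|y|\le y_0-\ln\tau}\big(\eta_\tau^2+\tau^{-2}\eta_y^2+n^2\eta^2\big)\,dy .$$

The energy estimate gives $E(1)\le T^Ce^{C\sqrt T-2C_1\Lambda}$. For $v$ close to $1$, Lemma 2 and Eq. (7) give $|\phi_v|\le C\tau^{-1/2}$ on $\mathcal R$.

As long as $|\eta|\le1$, it follows that $|\eta_{\tau\tau}-\tau^{-2}\eta_{yy}+n^2\eta|\le C\epsilon|\eta|$. The boundary of $\mathcal R$ is null, so $E'\le C\epsilon E$. Also $\sup\eta^2\le C\tau E$, and $\int_1^{2T}\epsilon\,d\tau\le C\Lambda$. For $C_1$ large, this keeps $|\eta|\le1/(2N)$ throughout $\mathcal R$. Lemma 2 gives $\tau^{1/2}|\phi_v-f|\le1/(2N)$ there, for $v$ close to $1$. ∎

## IV. Conclusion

We have shown that fast collisions of nearly semi-compact kinks can produce any number of oscillating pulses. The pulses draw their energy from the collision: their total energy is of order one, while that of the perturbation is exponentially small. The proof needs large $n$ only in Lemma 1 and for the contrast in Lemma 4. For any $n>2$ with $f\to0$, it gives the same theorem with $4$ replaced by a constant greater than $1$.

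The mechanism is the attractive term $|\phi|^{2/n}\phi$ at the semi-compact vacuum. Its relative strength in the condensate decays only as $\tau^{-1/n}$, more slowly than the expansion rate $1/\tau$. The resulting amplification exponent $\nu=1-1/(2n-1)$ increases with $n$. This gives a quantitative form, in the fast regime, to the link between semi-compactness and multiple pulses proposed in Ref. [5].

The theorem has limits. We have not computed $n_0$ or $v_N$. A perturbation is necessary at these times, as part (b) shows. The pulses lie on a nonzero background, and we follow them for about $T^{1/n}$ oscillations. Whether they later separate into isolated oscillons remains open, as does a derivation of the windows seen at moderate velocities.
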